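\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Algebras of $(p,p)$-classes of conjugate varieties]{Algebras of $(p,p)$-classes of conjugate surfaces and threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schreieder proved that the algebra of $K$-rational $(p,p)$-classes of a smooth complex projective variety can change under conjugation, whenever the field $K\subseteq\C$ lies in no imaginary quadratic field.
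We give a short proof.
For $K\neq\R,\C$, it rests on Kronecker's density theorem, applied to period matrices of abelian surfaces.
For $K=\R,\C$, it rests on the discriminant of a net of quadrics, which is read off from the cubic form of a threefold.
The same threefold shows that simply connected conjugate varieties of dimension three need not be homeomorphic.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth complex projective variety and let $\sigma\in\Aut(\C)$.
Base change along $\sigma$ produces the conjugate variety $X^\sigma$.
Algebraic de Rham cohomology and \'etale cohomology show that $X$ and $X^\sigma$ have the same Hodge numbers and isomorphic complex cohomology algebras.
On the other hand, their fundamental groups may differ, by Serre \cite{serre}, and so may their real cohomology algebras, by Charles \cite{charles}.
This note concerns the interaction of the cup product with the Hodge decomposition.

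\subsection{Classes of type $(p,p)$ with coefficients in $K$}
Given a field $K\subseteq\C$, put
\[
H^{p,p}(X,K):=H^{2p}(X,K)\cap H^{p,p}(X)\quad\text{and}\quad H^{\ast,\ast}(X,K):=\bigoplus_p H^{p,p}(X,K).
\]
If $K$ lies in an imaginary quadratic field, then the Hodge conjecture implies that conjugation does not change the graded $K$-algebra $H^{\ast,\ast}(X,K)$.
Our purpose is to give a simple proof that invariance fails for every other field.

\begin{theorem}[Schreieder {\cite[Theorem 3]{schreieder}}]\label{thm:main}
Suppose that the field $K\subseteq\C$ lies in no imaginary quadratic field.
Then there are a smooth complex projective variety $X$ and $\sigma\in\Aut(\C)$ such that $H^{\ast,\ast}(X,K)$ and $H^{\ast,\ast}(X^\sigma,K)$ are not isomorphic as graded $K$-algebras.
\end{theorem}

As in \cite{schreieder}, we deduce this from two sharper statements.
The first is \cite[Theorem 5]{schreieder}, and it covers all $K\neq\R,\C$.

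\begin{theorem}\label{thm:dim}
Let $K\neq\R,\C$ be as in Theorem \ref{thm:main}, and let $1\leq p<n$.
Then there are a smooth complex projective variety $X$ of dimension $n$ and $\sigma\in\Aut(\C)$ with
\[
\dim_K H^{p,p}(X,K)\neq\dim_K H^{p,p}(X^\sigma,K).
\]
\end{theorem}

\subsection{Intersection forms in degree two}
If $\dim X=n$, then $H^2(X,\R)$ and $H^{1,1}(X,\C)$ carry the intersection form $x\mapsto\int_Xx^n$.
A \emph{weak isomorphism} between two such forms is a linear isomorphism which pulls back one of them to a nonzero multiple of the other.

\begin{theorem}\label{thm:forms}
For each $n\geq3$, there are simply connected conjugate smooth complex projective varieties $X$ and $X^\sigma$ of dimension $n$ for which neither the intersection forms on $H^{1,1}(-,\C)$ nor those on $H^2(-,\R)$ are weakly isomorphic.
\end{theorem}

An isomorphism $H^{\ast,\ast}(X,\C)\cong H^{\ast,\ast}(X^\sigma,\C)$ of graded algebras restricts to a weak isomorphism on $H^{1,1}(-,\C)$, and $H^{\ast,\ast}(-,\C)$ is the complexification of $H^{\ast,\ast}(-,\R)$.
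Theorem \ref{thm:forms} therefore gives the two remaining cases $K=\R,\C$ of Theorem \ref{thm:main}.

For $n\geq4$, Theorem \ref{thm:forms} is \cite[Theorem 6]{schreieder}.
The case $n=3$ appears to be new.
It yields simply connected conjugate threefolds which are not homotopy equivalent, and so settles the question left open at the end of \cite[Section 6]{schreieder}.
We do not revisit the application to birational equivalence classes given in that paper.

\subsection{Methods of proof and earlier work}
The proof of Theorem \ref{thm:dim} in \cite{schreieder} treats four classes of fields separately, using the $j$-function, equations of Kummer surfaces and the asymptotics of theta constants.
We keep two of its ideas: to look for generic points of a moduli space on a real ray of period matrices, and to use the numbers $1$, $t+\bar t$, $t\bar t$ with $t\in K$.
In Section \ref{sec:dim}, Kronecker's theorem replaces all computations with modular forms, and a cyclic cubic field makes it unnecessary to distinguish countable from uncountable $K$.
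The density statement involved, Lemma \ref{lem:ray}, is an elementary instance of the Ax--Lindemann phenomenon \cite{pila-tsimerman}, but we do not use that theory.

For Theorem \ref{thm:forms}, we record automorphisms of a variety $Y$ in a cohomology ring by means of their graphs.
This idea is due to Voisin \cite{voisin:inv} and was applied to conjugate varieties by Charles \cite{charles}.
Taking for $Y$ a simply connected surface, and lowering the dimension by hyperplane sections, comes from \cite{schreieder}.
Both \cite{charles} and \cite{schreieder} blow up five subvarieties of $Y\times Y\times\CP^N$, and most of the work consists in recognizing each exceptional divisor in the cohomology ring.
In Section \ref{sec:threefold}, we instead put the sum of two graphs into the second Chern class of one vector bundle on $Y\times Y$, where $Y$ is the Fermat quintic.
(Projective bundles were used to record cohomology classes by Voisin in \cite[Section 2.2]{voisin:alg}.)
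No individual divisor class then has to be recognized.
We only need one linear subspace, which is singled out by a rank estimate in Section \ref{sec:forms}.

No result of \cite{charles} or \cite{schreieder} is used in the proofs.

\subsection{Conventions}
We identify symmetric multilinear forms with homogeneous polynomials.
The signature $\sgn$ of a real quadratic form is the number of its positive eigenvalues minus the number of negative ones.
We write $\langle x_1,\dots,x_r\rangle_K\subseteq\C$ for the $K$-linear span of complex numbers $x_1,\dots,x_r$.

\section{Preliminaries}
\subsection{Generic abelian surfaces}\label{subsec:generic}
Let $\HH_2\subseteq\C^3$ be the connected open set of symmetric complex $2\times2$ matrices with positive definite imaginary part.
Each $\tau\in\HH_2$ defines a principally polarized abelian surface
\[
A_\tau:=\C^2/(\Z^2+\tau\Z^2).
\]
Such surfaces have a coarse moduli space $\mathcal A_2$, which is an irreducible quasi-projective variety over $\Q$.
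In particular, $\sigma([A])=[A^\sigma]$ for $\sigma\in\Aut(\C)$.
The map $\tau\mapsto[A_\tau]$ is holomorphic and identifies $\mathcal A_2(\C)$ with $Sp_4(\Z)\backslash\HH_2$.
See \cite[Chapter 7 and its appendix]{GIT} and \cite[Chapter 8]{BL}.

We call $\tau$ \emph{generic} if $[A_\tau]$ lies on no proper closed subvariety of $\mathcal A_2$ defined over $\Q$.
The point $[A_\tau]$ is then given by an embedding of the function field $\Q(\mathcal A_2)$ into $\C$.
Any two embeddings of a finitely generated field into $\C$ differ by an automorphism of $\C$.
Hence, \emph{if $\tau$ and $\tau'$ are generic, then $A_\tau$ and $A_{\tau'}$ are conjugate.}

\subsection{Projective bundles and Chern classes}
Let $E$ be a vector bundle of rank $r\geq2$ on a smooth projective variety $B$.
Let $\pi:\CP(E)\to B$ be the bundle of lines in $E$, and put $\xi:=c_1(\OO_{\CP(E)}(1))$.
Then $H^2(\CP(E),\R)=H^2(B,\R)\oplus\R\xi$, and by \cite[Sections 3.1 and 3.2]{fulton},
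\begin{equation}\label{eq:segre}
\pi_\ast\xi^r=-c_1(E)\quad\text{and}\quad\pi_\ast\xi^{r+1}=c_1(E)^2-c_2(E).
\end{equation}
If $\Gamma\subseteq B$ is a smooth subvariety of codimension two, then by \cite[Example 15.3.1]{fulton},
\begin{equation}\label{eq:chern}
c_1(\OO_\Gamma)=0\quad\text{and}\quad c_2(\OO_\Gamma)=-[\Gamma].
\end{equation}

\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}
In the next two lemmas,
$M=\left(\begin{smallmatrix}m_1&m_2\\ m_2&m_3\end{smallmatrix}\right)$
is a real positive definite matrix.

\begin{lemma}\label{lem:ray}
If $m_1,m_2,m_3$ are linearly independent over $\Q$, then $i\mu M$ is generic for all but countably many $\mu>0$.
\end{lemma}

\begin{proof}
Let $Z\subsetneq\HH_2$ be the preimage of one of the countably many proper closed subvarieties of $\mathcal A_2$ defined over $\Q$.
It is a closed analytic subset, invariant under translation by the lattice $\Z^3$ of integral symmetric matrices.
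It suffices to show that $zM\in Z$ for only countably many $z$ in the upper half plane.

If this fails, then $zM\in Z$ for all such $z$ by the identity theorem, and so $Z$ contains $iM+\R M+\Z^3$.
As the $m_j$ are linearly independent over $\Q$, Kronecker's theorem \cite[Theorem 444]{HW} says that $\R M+\Z^3$ is dense in $\R^3$.
Thus $Z$ contains $iM+\R^3$.
A holomorphic function near $iM$ which vanishes on $iM+\R^3$ has zero Taylor series.
So $Z$ has an interior point, whence $Z=\HH_2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
For every field $K\subseteq\C$,
\[
\dim_KH^{1,1}(A_{iM},K)=6-\dim_K\langle1,\det M\rangle_K-\dim_K\langle m_1,m_2,m_3\rangle_K .
\]
\end{lemma}

\begin{proof}
Put $\omega:=dz_1\wedge dz_2$.
A complex class of degree two has type $(1,1)$ if and only if it is orthogonal to $\omega$ and $\bar\omega$, or equivalently to $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$.
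The periods of $\omega$ on the standard basis of $H_2(A_{iM},\Z)$ are the $2\times2$ minors of the period matrix $(\mathbf 1\,|\,iM)$, namely
\[
1,\quad-\det M,\quad im_2,\quad im_3,\quad-im_1,\quad-im_2 .
\]
Poincar\'e duality therefore identifies $H^{1,1}(A_{iM},K)$ with the space of all $\gamma\in K^6$ satisfying
\[
\gamma_1-\gamma_2\det M=0\quad\text{and}\quad\gamma_3m_2+\gamma_4m_3-\gamma_5m_1-\gamma_6m_2=0 .
\]
The two equations involve disjoint sets of variables, which gives the formula.
\end{proof}

From now on, $K$ is as in Theorem \ref{thm:dim}.
Since $K\neq\R,\C$, we can fix a positive real number $s\notin K$.

\begin{lemma}\label{lem:triple}
Let $x,y\in\R$ be such that $1,x,y$ are linearly independent over $\Q$.
Then there is a generic $\tau$ with
\[
\dim_KH^{1,1}(A_\tau,K)=4-\dim_K\langle1,x,y\rangle_K .
\]
\end{lemma}

\begin{proof}
After adding integers to $x$ and $y$, the matrix
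$M:=\left(\begin{smallmatrix}x&1\\ 1&y\end{smallmatrix}\right)$
is positive definite.
The set $\R_{>0}\setminus K$ is uncountable, because it contains $\nu$ or $s\nu$ for each $\nu>0$.
By Lemma \ref{lem:ray}, there is thus some $\mu>0$ such that $\tau:=i\mu M$ is generic and $\mu^2\det M\notin K$.
Now apply Lemma \ref{lem:count} to $\mu M$.
\end{proof}

We next find two $\Q$-linearly independent real triples $1,x,y$ whose $K$-spans have different dimensions.

The first triple is $1,\eta,\eta^2$, where $\eta:=2\cos(2\pi/7)$.
The field $\Q(\eta)$ is Galois of degree three over $\Q$, so the minimal polynomial of $\eta$ either stays irreducible or splits completely over $K$.
Hence $\langle1,\eta,\eta^2\rangle_K$ has dimension three or one.

The second triple will have a $K$-span of dimension two.

\smallskip
\textbf{Case 1:} $K\cap\R\neq\Q$.

Take $1,t,s$, where $t\in K\cap\R$ is irrational.
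Since $s\notin K$, this triple has the required properties.

\smallskip
\textbf{Case 2:} $K\cap\R=\Q$.

Here $K$ is not real quadratic, so our hypothesis gives $[K:\Q]>2$.
By the primitive element theorem, some $t\in K$ satisfies no equation of degree at most two over $\Q$.
Take $1,t+\bar t,t\bar t$.
A nontrivial rational relation $\alpha+\beta(t+\bar t)+\gamma t\bar t=0$ would give
\[
\bar t=-\frac{\alpha+\beta t}{\beta+\gamma t}\in K ,
\]
where the denominator is nonzero because $t\notin\Q$.
Then $t+\bar t$ and $t\bar t$ would lie in $K\cap\R=\Q$, and
\begin{equation}\label{eq:quadratic}
t^2\cdot1-t\cdot(t+\bar t)+t\bar t=0
\end{equation}
would contradict the choice of $t$.
So the triple is linearly independent over $\Q$.
In particular, $t+\bar t$ is a real irrational number and hence not in $K$.
The $K$-span of the triple therefore has dimension at least two, and exactly two by \eqref{eq:quadratic}.

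\smallskip
Lemma \ref{lem:triple} and Section \ref{subsec:generic} now provide conjugate abelian surfaces $A$ and $A^\sigma$ such that $H^{1,1}(A,K)$ has dimension one or three, while $H^{1,1}(A^\sigma,K)$ has dimension two.
Put $X:=A\times\CP^{n-2}$.
By the K\"unneth formula,
\[
H^{p,p}(X,K)\cong\bigoplus_{p-n+2\leq j\leq p}H^{j,j}(A,K),
\]
and likewise for $X^\sigma=A^\sigma\times\CP^{n-2}$.
The index $j=1$ occurs because $1\leq p<n$, and all other summands have the same dimension for $A$ and $A^\sigma$.
This proves Theorem \ref{thm:dim}. \qed

\section{A threefold built from the Fermat quintic}\label{sec:threefold}
\subsection{The surface and its automorphism}
Put $\zeta:=e^{2\pi i/5}$ and consider the simply connected surface
\[
Y:=\{x_0^5+x_1^5+x_2^5+x_3^5=0\}\subseteq\CP^3 ,
\]
together with the automorphism $f$ which multiplies $x_0$ by $\zeta$.
Let $h$ be the hyperplane class and let $P:=h^\perp\subseteq H^2(Y,\R)$.
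We identify $H^4(Y,\R)$ with $\R$.
As for any smooth quintic surface, $h^2=5$ and $\dim P=52$.

\begin{lemma}\label{lem:fermat}
There is an orthogonal decomposition $P=P_1\oplus P_2$ of real Hodge structures such that $f^\ast$ has eigenvalues $\zeta^{\pm j}$ on $P_j\otimes\C$.
The intersection form is nondegenerate on $P_j$ and on $P_j^{1,1}$, and
\[
\dim P_1^{1,1}=20,\quad\dim P_2^{1,1}=24,\quad\sgn P_1=-14,\quad\sgn P_2=-22 .
\]
\end{lemma}

\begin{proof}
Since $Y/\langle f\rangle=\CP^2$, the isometry $f^\ast$ fixes no nonzero vector of $P$.
Its characteristic polynomial on $P$ is rational, so each primitive fifth root of unity has multiplicity $13$.
This gives the decomposition, with $\dim P_j=26$.
By adjunction, a basis of $H^{2,0}(Y)$ is given by the residues of
\[
\frac{x_k\,\Omega}{x_0^5+x_1^5+x_2^5+x_3^5},\qquad k=0,\dots,3,
\]
where $\Omega$ is the contraction of $dx_0\wedge\dots\wedge dx_3$ with the Euler vector field.
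The corresponding eigenvalues of $f^\ast$ are $\zeta^2,\zeta,\zeta,\zeta$.
Hence $P_1$ and $P_2$ have Hodge numbers $(3,20,3)$ and $(1,24,1)$.
By the Hodge--Riemann relations, the intersection form is positive definite on the real points of $P_j^{2,0}\oplus P_j^{0,2}$ and negative definite on those of $P_j^{1,1}$.
\end{proof}

\subsection{The construction}\label{subsec:construction}
Let $B:=Y\times Y$ and $h_j:=\pr_j^\ast h$.
The very ample line bundle $\OO_B(1):=\OO_Y(1)\boxtimes\OO_Y(1)$ has class $\ell:=h_1+h_2$.
Let $g$ be $f$ or $f^2$, and let $\Gamma,\Gamma'\subseteq B$ be the graphs of $g$ and $g^{-1}$.
Choose an exact sequence
\[
0\longrightarrow V\longrightarrow L_1\longrightarrow L_0\longrightarrow\OO_\Gamma\oplus\OO_{\Gamma'}\longrightarrow0 ,
\]
where $L_0$ and $L_1$ are finite direct sums of powers of $\OO_B(1)$.
Both graphs are smooth of codimension two, so the stalks of $\OO_\Gamma\oplus\OO_{\Gamma'}$ have projective dimension at most two, and $V$ is locally free.
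Adding trivial summands to $V$ and $L_1$, we may assume that $V$ has rank $r\geq2$.

Put $E:=V\otimes\OO_B(-e)$, with $e$ so large that $\OO_{\CP(E)}(1)$ is very ample.
The variety $\CP(E)$ has dimension $r+3$, and we define the smooth threefold
\[
T\subseteq\CP(E)
\]
as the intersection of $r$ general members of $|\OO_{\CP(E)}(1)|$.
By the Lefschetz hyperplane theorem, $T$ is simply connected and there is a decomposition of Hodge structures
\begin{equation}\label{eq:H2}
H^2(T,\R)=N\oplus\pr_1^\ast P\oplus\pr_2^\ast P,\qquad N:=\R\xi\oplus\R h_1\oplus\R h_2 .
\end{equation}

\begin{proposition}\label{prop:cubic}
There is a basis $d_1,d_2,d_3$ of $N$ such that all classes $w=\pr_1^\ast u+\pr_2^\ast v$ with $u,v\in P$ satisfy $\int_Tw^3=0$ and
\[
\int_T(ad_1+bd_2+cd_3)\,w^2=b\,u^2+2a\,u\cdot\bigl(g^\ast v+(g^{-1})^\ast v\bigr)+c\,v^2
\]
for all $a,b,c\in\R$.
\end{proposition}

\begin{proof}
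The Whitney formula and \eqref{eq:chern} show that $c_1(V)\in\Z\ell$ and $c_2(V)\in-[\Gamma]-[\Gamma']+\Z\ell^2$.
The same then holds for the twist $E$.
By \eqref{eq:segre}, there are integers $m$ and $m'$ with
\[
\pi_\ast\xi^r=m\ell\quad\text{and}\quad\pi_\ast\xi^{r+1}=[\Gamma]+[\Gamma']+m'\ell^2 .
\]
Here $m>0$, because $m\int_B\ell^4=\int_{\CP(E)}\xi^r\ell^3$ is the degree of the preimage of a curve in $B$.

Since $hu=hv=0$, we have $\ell w^2=h_1\pr_2^\ast(v^2)+h_2\pr_1^\ast(u^2)$ on $B$.
As $[T]=\xi^r$, the projection formula gives
\[
\int_Tw^3=0,\qquad\int_Th_2w^2=5m\,u^2,\qquad\int_Th_1w^2=5m\,v^2
\]
and
\begin{align*}
\int_T\xi w^2&=(u+g^\ast v)^2+(u+(g^{-1})^\ast v)^2+5m'(u^2+v^2)\\
&=2u\cdot\bigl(g^\ast v+(g^{-1})^\ast v\bigr)+(2+5m')(u^2+v^2).
\end{align*}
So we can take $d_2:=h_2/(5m)$, $d_3:=h_1/(5m)$ and $d_1:=\xi-(2+5m')(d_2+d_3)$.
\end{proof}

\section{Proof of Theorem \ref{thm:forms}}\label{sec:forms}
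Let $T$ be constructed as above from $g=f$, and choose $\sigma\in\Aut(\C)$ with $\sigma(\zeta)=\zeta^2$.
The pair $(Y,\OO_Y(1))$ is defined over $\Q$, and $f^\sigma=f^2$.
Conjugating each step of Section \ref{subsec:construction}, we see that $T^\sigma$ is an outcome of the same construction for $g=f^2$.
Thus $T^\sigma$ is simply connected, and \eqref{eq:H2} and Proposition \ref{prop:cubic} apply to it.
We will show that
\[
X:=T\times\CP^{n-3}\quad\text{and}\quad X^\sigma=T^\sigma\times\CP^{n-3}
\]
satisfy Theorem \ref{thm:forms}.

\subsection{A net of quadrics}
To treat both assertions at once, let $(k,H,U_j)$ be either
\[
(\C,\,H^{1,1}(T,\C),\,P_j^{1,1})\quad\text{or}\quad(\R,\,H^2(T,\R),\,P_j).
\]
Let $F$ be the cubic intersection form on $H$, and put
\[
W:=\pr_1^\ast(U_1\oplus U_2)\oplus\pr_2^\ast(U_1\oplus U_2)\subseteq H .
\]
The classes $d_1,d_2,d_3$ have type $(1,1)$, so in both cases they identify $H/W$ with $k^3$.
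By Proposition \ref{prop:cubic}, $F$ vanishes on $W$.
For $d\in H$, the quadratic form $q_d(w):=\int_Td\,w^2$ on $W$ therefore depends only on the class $(a,b,c)$ of $d$ in $H/W$.
We denote the corresponding objects for $T^\sigma$ by $H^\sigma$, $F^\sigma$, $W^\sigma$ and $q_d^\sigma$.

For $j=1,2$, put
\[
\lambda_j:=\zeta^j+\zeta^{-j},\qquad
S_j:=\begin{pmatrix}b&\lambda_ja\\ \lambda_ja&c\end{pmatrix},\qquad
Q_j:=\det S_j=bc-\lambda_j^2a^2 .
\]
Note that $0<\lambda_1^2<1<\lambda_2^2$.
The operator $g^\ast+(g^{-1})^\ast$ acts on $P_1$ and $P_2$ by the scalars $\lambda_1$ and $\lambda_2$ if $g=f$, and by $\lambda_2$ and $\lambda_1$ if $g=f^2$.
Viewing $U_j$ as a quadratic space, we obtain from Proposition \ref{prop:cubic} orthogonal decompositions
\begin{equation}\label{eq:nets}
q_d=(S_1\otimes U_1)\oplus(S_2\otimes U_2)\quad\text{and}\quad q_d^\sigma=(S_2\otimes U_1)\oplus(S_1\otimes U_2)
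\end{equation}
for all $d=(a,b,c)\in k^3$.

\begin{lemma}\label{lem:unique}
The only linear subspace of codimension three in $H$ on which $F$ vanishes is $W$.
In particular, $F$ has no linear factor.
The same holds for $F^\sigma$ and $W^\sigma$.
\end{lemma}

\begin{proof}
Suppose that $W'\neq W$ is another such subspace, and pick $d\in W'\setminus W$.
Then $q_d$ vanishes on $W\cap W'$, which has codimension at most three in $W$.
Hence $q_d$ has rank at most six.
But $d\notin W$ implies that $S_1$ and $S_2$ are nonzero, and so \eqref{eq:nets} shows that the rank is at least $\dim U_1+\dim U_2\geq44$.
This proves uniqueness.
If $F$ vanished on a hyperplane, then it would vanish on infinitely many subspaces of codimension three.
The argument for $F^\sigma$ is identical.
\end{proof}

\subsection{Discriminants and signatures}
Assume that the intersection forms of $X$ and $X^\sigma$ under consideration are weakly isomorphic.
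Then so are $F$ and $F^\sigma$.
Indeed, there is nothing to prove if $n=3$.
If $n\geq4$, then the two forms are $\binom n3t^{n-3}F$ on $H\oplus k$ and $\binom n3t^{n-3}F^\sigma$ on $H^\sigma\oplus k$, where $t$ is the last coordinate.
By Lemma \ref{lem:unique}, $t$ is their only linear factor up to scalars.
A weak isomorphism thus preserves $t$ up to a scalar and maps $H$ to $H^\sigma$.
Cancelling $t^{n-3}$ and restricting to $H$ gives the claim.

So we have an isomorphism $\phi:H\to H^\sigma$ with $F^\sigma\circ\phi=\kappa F$ for some $\kappa\in k^\times$.
By Lemma \ref{lem:unique}, $\phi(W)=W^\sigma$.
The induced map $\psi\in GL_3(k)$ on the quotients satisfies
\begin{equation}\label{eq:compare}
q^\sigma_{\psi(d)}\circ\phi|_W=\kappa\,q_d\qquad\text{for all }d\in k^3 .
\end{equation}

\smallskip
\textbf{Case 1:} $k=\C$.

We take determinants in \eqref{eq:compare}.
By \eqref{eq:nets} and Lemma \ref{lem:fermat}, the polynomials
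\[
(Q_2\circ\psi)^{20}\,(Q_1\circ\psi)^{24}\quad\text{and}\quad Q_1^{20}\,Q_2^{24}
\]
agree up to a nonzero constant.
The quadrics $Q_1$ and $Q_2$ are irreducible and not proportional.
By unique factorization, $Q_2\circ\psi$ is a multiple of $Q_1$, and $Q_1\circ\psi$ is a multiple of $Q_2$.
If $G_j$ denotes the Gram matrix of $Q_j$, it follows that $\psi^{-1}G_1^{-1}G_2\psi$ is a multiple of $G_2^{-1}G_1$.
In other words,
\[
G_1^{-1}G_2=\operatorname{diag}(\rho,1,1),\qquad\rho:=\lambda_2^2/\lambda_1^2>1,
\]
is similar to a scalar multiple of its inverse.
Comparing the double eigenvalues shows that the scalar is $1$.
Hence $\rho=\rho^{-1}$, a contradiction.

\smallskip
\textbf{Case 2:} $k=\R$.

By \eqref{eq:nets} and Lemma \ref{lem:fermat},
\[
\sgn q_d=-14\sgn S_1-22\sgn S_2\quad\text{and}\quad\sgn q^\sigma_d=-22\sgn S_1-14\sgn S_2 .
\]
For $d=(1,1,1)$, the matrix $S_1$ is positive definite and $\det S_2<0$, so $q_d$ is nondegenerate of signature $-28$.
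By \eqref{eq:compare}, $q^\sigma_{\psi(d)}$ is nondegenerate of signature $\pm28$.

However, since $\lambda_1^2<\lambda_2^2$, whenever $S_2$ is definite, $S_1$ is definite of the same sign.
If both matrices are invertible, then $(\sgn S_1,\sgn S_2)$ is thus one of $(0,0)$, $\pm(2,0)$ and $\pm(2,2)$.
So $q^\sigma_{\psi(d)}$ has signature $0$, $\pm44$ or $\pm72$, a contradiction.

\smallskip
This proves Theorem \ref{thm:forms}, and with it Theorem \ref{thm:main}. \qed

\end{document}
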